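\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\rpack}{r_{\mathrm{pack}}}
\newcommand{\rcov}{r_{\mathrm{cov}}}

\title{A Short Proof of the ``Goodness'' Properties\\ of LDA Lattices}
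\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low density Construction-A (LDA) lattices are lifts of low density parity check codes over prime fields. Vatedka and Kashyap showed that a random LDA lattice on an expanding Tanner graph is good for packing, channel coding and mean squared error (MSE) quantization, and that its dual is good for packing. We give a short, self-contained proof of this theorem. One first-moment estimate settles coding and packing for both the lattice and its dual. Quantization then needs no further analysis of the ensemble, because Parseval's identity shows that it follows from the coding property of the lattice and the packing property of the dual. The proof works over smaller fields than the original one, and it gives all three properties for the dual as well.
\end{abstract}

\section{Introduction}\label{sec:intro}

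Many coding schemes for Gaussian channels are built from a pair of nested lattices. Such schemes reach the capacity of the additive white Gaussian noise (AWGN) channel~\cite{EZ} and of the dirty paper channel~\cite{ESZ}, and they underlie compute-and-forward~\cite{NG}. They call for a fine lattice that is good for channel coding and a coarse lattice that is good for MSE quantization. For perfectly secure relaying, the dual of the coarse lattice should also be good for packing~\cite{VKT}.

Applying Construction~A to a uniformly random linear code gives lattices that are good for packing, coding and quantization~\cite{ELZ,OE}, but no efficient decoder is known for them. LDA lattices~\cite{dPBZB} use a sparse parity check matrix instead, so that belief propagation can be run on them. Under closest lattice-point decoding, they were shown to be good for channel coding, and to achieve the AWGN capacity, by di~Pietro, Z\'emor and Boutros~\cite{dP,dPZB}.

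Vatedka and Kashyap~\cite{VK} proved that these lattices are also good for packing and MSE quantization, and that their duals are good for packing. Their proof, the only one we know of, takes the coding property from~\cite{dP} and adapts its proof to packing. It treats the dual by splitting a sum into four ranges, and it estimates the rank of the parity check matrix separately. The hardest part is quantization. This is done by the second moment method, starting from a long variance calculation in~\cite[pp.~122--128]{dP}.

The proof given here has no variance calculation for the ensemble, and it uses no result from~\cite{VK,dP,dPZB}. It rests on two observations.
\begin{enumerate}
\item The expansion of large sets can be expressed by one inequality that is symmetric in the two sides of the Tanner graph (Lemma~\ref{lem:exp}). With it, the union bounds for the lattice and for its dual are summed by the binomial theorem (Lemma~\ref{lem:first}). Coding, packing and full rank all follow.
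\item For a lattice that is good for coding, at least an $e^{-o(n)}$ fraction of the Voronoi region lies within the effective radius. If the dual has no short vectors, this tiny fraction already controls the mean squared error over the whole region (Lemma~\ref{lem:smooth}).
\end{enumerate}

Several ingredients come from earlier work. Sorting integer vectors by their supports and then applying expansion is the method of~\cite{dP,dPZB}, and it was carried over to the dual in~\cite{VK}. Passing to the complement of a neighbourhood, as we do in Lemma~\ref{lem:exp}, also occurs in~\cite[Appendix~C]{VK}. Gaussian smoothing governed by the dual lattice is due to Micciancio and Regev~\cite{MR}, and its analysis by Parseval's identity is developed in~\cite{DDRT}. Lemma~\ref{lem:smooth} is an instance of the principle of Gromov and V.~Milman~\cite{GM} that a spectral gap forces concentration. E.~Milman~\cite{Mil} relates the spectral gap of a flat torus to the covariance of its Voronoi region, and Ordentlich~\cite{Ord} bounds the normalized second moment of random lattices by a different first-moment argument, based on Jensen's inequality. We have not seen the second observation above in the literature.

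Section~\ref{sec:notation} fixes the terminology. Section~\ref{sec:ensemble} defines the ensemble and states the theorem of~\cite{VK}, followed by the stronger form that we prove. Section~\ref{sec:prelim} contains the counting lemmas, the last of which is proved in the appendix. Channel coding, packing and quantization are treated in Sections~\ref{sec:coding}, \ref{sec:packing} and~\ref{sec:mse}, and Section~\ref{sec:remarks} comments on the hypotheses.

\section{Notation and Basic Definitions}\label{sec:notation}

\subsection{Notation}
We write $\Vert\cdot\Vert$ for the Euclidean norm, $\cB$ for the closed unit ball of $\R^n$, and $V_s$ for the volume of the unit ball of $\R^s$. The support of a vector is the set of positions of its nonzero entries. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, and $n$ is assumed to be large throughout. We set
\[
 \eta:=\frac{1}{\ln n},\qquad \theta:=1-\eta,\qquad r_n:=V_n^{-1/n}.
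\]
Every negative power of $n$ is $o(\eta)$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
 r_n=\sqrt{\frac{n}{2\pi e}}\left(1+O\Big(\frac{\ln n}{n}\Big)\right)=\sqrt{\frac{n}{2\pi e}}\,\big(1+o(\eta)\big).
\end{equation}

\subsection{Basic Definitions}
Let $L\subset\R^n$ be a full-rank lattice. Its dual is $L^*:=\{\by:\bx^T\by\in\Z\text{ for all }\bx\in L\}$. Its Voronoi region $\cV(L)$ consists of the points whose nearest lattice point is $\bo$, with a fixed rule for ties, and $\vol(L)$ is the volume of $\cV(L)$. The packing radius $\rpack(L)$ is half the length of a shortest nonzero vector of $L$. The covering radius $\rcov(L)$ is the largest distance from a point of $\R^n$ to $L$. The effective radius and the normalized second moment are
\[
 \reff(L):=r_n\vol(L)^{1/n},\qquad G(L):=\frac{\bE\Vert U\Vert^2}{n\,\vol(L)^{2/n}},
\]
where $U$ is uniform on $\cV(L)$. A ball has the least second moment among sets of given volume, so $G(L)\geq r_n^2/(n+2)=1/(2\pi e)-o(1)$.

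A sequence of random vectors $\bz\in\R^n$ with $\bE\Vert\bz\Vert^2=n\sigma_n^2$ is \emph{semi norm-ergodic}~\cite{OE} if $\Pr[\Vert\bz\Vert^2>(1+\delta)n\sigma_n^2]\to0$ for each $\delta>0$. I.i.d.\ Gaussian noise is an example. A sequence of lattices $L\subset\R^n$ is
\begin{itemize}
\item \emph{good for packing} if $\rpack(L)/\reff(L)\geq 1/2-o(1)$;
\item \emph{good for MSE quantization} if $G(L)\to1/(2\pi e)$;
\item \emph{good for channel coding} if $\Pr[\bz\notin\cV(L)]\to0$ for semi norm-ergodic noise satisfying $\limsup_n 2\pi e\sigma_n^2/\vol(L)^{2/n}<1$.
\end{itemize}
For a random lattice, the noise is specified first and is independent of the lattice.\footnote{The last definition is that of~\cite{OE}, in a form that is invariant under scaling. The wording in~\cite{VK} keeps the noise variance fixed. If that wording is applied to LDA lattices without rescaling them, the property follows from packing goodness alone, for all noise sequences at once, because $\rpack/\sqrt n\to\infty$.}

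\section{The Ensemble of LDA Lattices}\label{sec:ensemble}

Fix $0<R<1$ and $\lambda>0$, and put $\gamma:=1-R$. Let $\cG$ be a bipartite graph with a set $V$ of $n$ variable nodes and a set $C$ of $m=\gamma n$ check nodes. The set of neighbours of a set $X$ of nodes is denoted by $N(X)$.

\begin{definition}[\cite{dP,VK}]
Let $1\leq\alpha<A$, $1/\gamma<\beta<\min\{2/\gamma,B\}$, $0<\epsilon<\gamma/A$ and $0<\vartheta<1/(\gamma B)$. We call $\cG$ \emph{$(\alpha,A,\beta,B,\epsilon,\vartheta)$-good} if, for all $S\subset V$ and $T\subset C$,
\begin{itemize}
\item[(L1)] $|N(S)|\geq A|S|$ whenever $|S|\leq\lceil\epsilon n\rceil$;
\item[(L2)] $|N(S)|\geq\alpha|S|$ whenever $|S|\leq\lceil m/(2\alpha)\rceil$;
\item[(R1)] $|N(T)|\geq B|T|$ whenever $|T|\leq\vartheta m$;
\item[(R2)] $|N(T)|\geq\beta|T|$ whenever $|T|\leq m/2$.
\end{itemize}
\end{definition}

\subsection{The $(\cG,\lambda)$ LDA Ensemble}
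Let $p$ be the least prime above $n^\lambda$. By Bertrand's postulate, $p\leq2n^\lambda$. Let $H$ be a random $m\times n$ matrix over $\Fp$, with rows indexed by $C$ and columns by $V$. Its entries are independent and uniform at the edges of $\cG$, and zero elsewhere. The random lattice of the $(\cG,\lambda)$ LDA ensemble is
\[
 \Lambda:=\{\bx\in\Z^n:H\bx\equiv\bo\bmod p\}.
\]
The main theorem of Vatedka and Kashyap is the following.

\begin{theorem}[\cite{VK}, Theorem~1]\label{thm:VK}
Take $A>2(1+R)$, $B>2(1+R)/\gamma$, $\epsilon=\gamma/(A+\gamma)$ and $\vartheta=1/(\gamma B+1)$. Let $\cG$ be an $(\alpha,A,\beta,B,\epsilon,\vartheta)$-good biregular graph obeying the degree bound of~\cite[Lemma~1]{VK}, and let
\begin{align*}
 \lambda>\max\bigg\{&\frac1R,\ \frac1\gamma,\ \frac{2}{A-2\gamma},\ \frac{2}{\gamma B-2(1+R)},\\
 &2\Big(1-\frac{1}{AB-1}-\frac1A\Big)^{-1},\ \frac{1}{2(\alpha-\gamma)},\ \frac{2B+3/2}{\gamma B-1}\bigg\}.
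\end{align*}
With probability tending to $1$, the lattice $\Lambda$ is good for packing, channel coding and MSE quantization, and $\Lambda^*$ is good for packing.
\end{theorem}

We prove a stronger statement, which makes no assumption on the degrees.

\begin{theorem}\label{thm:main}
Let $\cG$ be $(\alpha,A,\beta,B,\epsilon,\vartheta)$-good, and let
\begin{equation}\label{eq:lambda}
 \lambda>\max\left\{\frac{1}{2R},\ \frac{3/2}{A-\gamma},\ \frac{1+B/2}{\gamma B-1}\right\}.
\end{equation}
There is a sequence $\delta_n\to0$ with the following property. Let $L$ be either $\Lambda$ or $\Lambda^*$, and let $\bz$ be any random vector independent of $H$. With probability at least $1-\delta_n$, the matrix $H$ has full rank and
\begin{itemize}
\item[(a)] $\Pr_{\bz}[\bz\notin\cV(L)]\leq\Pr_{\bz}[\Vert\bz\Vert>(1-\eta)\reff(L)]+\delta_n$,
\item[(b)] $\rpack(L)\geq\frac12(1-\eta)\reff(L)$,
\item[(c)] $G(L)\leq\frac{1}{2\pi e}+2\eta$.
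\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} implies Theorem~\ref{thm:VK}. The three terms in~\eqref{eq:lambda} are smaller than the first, third and last terms in Theorem~\ref{thm:VK}, respectively. Parts (b) and (c) give goodness for packing and quantization. For noise as in the definition of goodness for channel coding, \eqref{eq:stirling} gives $(1-\eta)^2\reff(L)^2\geq(1+\delta)n\sigma_n^2$ for some fixed $\delta>0$, so the right side of (a) tends to $0$. A union bound gives the conclusions for $\Lambda$ and $\Lambda^*$ together.

From now on, we assume the hypotheses of Theorem~\ref{thm:main}. The last term in~\eqref{eq:lambda} exceeds $1/(2\gamma)$. Since $p\geq n^\lambda$, we therefore have
\begin{equation}\label{eq:p}
 \sqrt n=o\big(\min\{p^R,p^\gamma\}\big),\qquad n^{1/2}p^{\gamma-A}=o(1/n),\qquad n^{B/2}p^{1-\gamma B}=o(1/n).
\end{equation}

\section{Some Preliminary Lemmas}\label{sec:prelim}

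It is convenient to rescale the dual. Because $p\Z^n\subset\Lambda$, the lattice $\Lambda':=p\Lambda^*$ consists of the integer vectors that are orthogonal modulo $p$ to the kernel of $H$. That is,
\[
 \Lambda'=\{\bx\in\Z^n:\bx\equiv H^T\bu\bmod p\text{ for some }\bu\in\Fp^m\}.
\]
We handle the two lattices together. Until the end of Section~\ref{sec:mse},
\[
 (L,q)\text{ stands for either }(\Lambda,p^{\gamma})\text{ or }(\Lambda',p^{R}),\qquad\text{and}\qquad\rho:=\theta q r_n.
\]
In both cases $p\Z^n\subset L\subset\Z^n$. If $H$ has full rank, then $\vol(L)=q^n$ and $\rho=\theta\reff(L)$.

The \emph{density} of a subset of $V$ or of $C$ is the fraction of that side which it occupies. The first lemma is all that we need from (L2) and (R2).

\begin{lemma}\label{lem:exp}
There is a constant $c>0$ such that, if $X\subset V$ or $X\subset C$ has density $x$ and $N(X)$ has density $y$, then
\[
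 y-x\geq c\,x(1-x).
\]
\end{lemma}
\begin{proof}
Let $\kappa:=\min\{\alpha/\gamma,\beta\gamma\}-1>0$. Suppose that $S\subset V$ and $T\subset C$, of densities $a$ and $b$, have no edge between them.

If $b\leq1/2$, then (R2) gives $n-|S|\geq\beta|T|$, so $1-a\geq(1+\kappa)b$. If $b>1/2$, then $|N(S)|<m/2$. By (L2), any $\lceil m/(2\alpha)\rceil$ variable nodes have at least $m/2$ neighbours, so $S$ has fewer nodes than this. Thus (L2) applies to $S$ and gives $m-|T|\geq\alpha|S|$, so $1-b\geq(1+\kappa)a$. In either case,
\[
 1-a-b\geq\kappa ab.
\]
This inequality is symmetric in $a$ and $b$. Applied to $X$ and the complement of $N(X)$, it reads $y-x\geq\kappa x(1-y)$. In particular $y\geq x$, and
\[
 \kappa x(1-x)=\kappa x(1-y)+\kappa x(y-x)\leq(1+\kappa)(y-x).\qedhere
\]
\end{proof}

The next lemma is the usual count of integer points by unit cubes, as in~\cite{OE,dPZB}.

\begin{lemma}\label{lem:count}
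Let $S\subset V$ have size $s\geq1$. Any ball of radius $\rho$ in $\R^n$ contains at most $q^sw(s)$ integer points with support contained in $S$, where
\[
 w(s):=\min\big\{n^{s/2},\ e^{-\eta n/2}\,4^{n-s}\big\}.
\]
\end{lemma}
\begin{proof}
The points in question lie in a ball of radius $\rho$ in $\R^S$. The unit cubes centred at them have disjoint interiors and lie in a ball of radius $\rho+\sqrt s/2$. The inequality $\Gamma(t+1)\geq(t/e)^t$ gives $V_s\leq(2\pi e/s)^{s/2}$. As $\sqrt{2\pi e}/2<3$, the number of points is at most
\[
 V_s\Big(\rho+\frac{\sqrt s}{2}\Big)^s\leq\bigg(\rho\sqrt{\frac{2\pi e}{s}}+3\bigg)^s\leq q^s\tau^s\Big(\frac ns\Big)^{s/2},\qquad\text{where }\tau:=\theta r_n\sqrt{\frac{2\pi e}{n}}+\frac3q.
\]
By~\eqref{eq:stirling}, $\tau=1-\eta+o(\eta)$, so $1/2\leq\tau\leq e^{-\eta/2}$. The first bound follows at once. For the second, use $\tau^s\leq e^{-\eta n/2}2^{n-s}$ and $(n/s)^{s/2}\leq e^{(n-s)/2}\leq2^{n-s}$.
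\end{proof}

The following estimate is the only place where the distribution of $H$ is used. It is derived from Lemmas~\ref{lem:exp} and~\ref{lem:count} in the appendix.

\begin{lemma}\label{lem:first}
There is a positive sequence $\xi_n\to0$ such that, for both choices of $(L,q)$ and every fixed $\bz\in\rho\cB$,
\[
 \Pr[\,\bz+\rho\cB\text{ contains a nonzero point of }L\,]\leq\xi_n.
\]
Moreover, $\Pr[H\text{ does not have full rank}]\leq\xi_n$.
\end{lemma}

\section{Goodness for Channel Coding}\label{sec:coding}

\begin{proposition}\label{prop:coding}
Let $\bz$ be a random vector independent of $H$. With probability at least $1-\sqrt{\xi_n}$,
\begin{equation}\label{eq:coding}
 \Pr\nolimits_{\bz}\big[\Vert\bz\Vert\leq\rho\text{ and }\bz\notin\cV(L)\big]\leq\sqrt{\xi_n}.
\end{equation}
\end{proposition}
\begin{proof}
If $\Vert\bz\Vert\leq\rho$ and $\bz\notin\cV(L)$, then some nonzero $\bx\in L$ has $\Vert\bx-\bz\Vert\leq\Vert\bz\Vert\leq\rho$. By Lemma~\ref{lem:first} and independence, the left side of~\eqref{eq:coding} has mean at most $\xi_n$ over $H$. Now apply Markov's inequality.
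\end{proof}

\section{Packing Goodness of LDA Lattices and Their Duals}\label{sec:packing}

\begin{proposition}\label{prop:packing}
With probability at least $1-2\xi_n$, every nonzero vector of $\Lambda$ is longer than $\theta p^\gamma r_n$, and every nonzero vector of $\Lambda'$ is longer than $\theta p^Rr_n$.
\end{proposition}
\begin{proof}
Take $\bz=\bo$ in Lemma~\ref{lem:first}, once for each lattice.
\end{proof}

\section{Goodness for MSE Quantization}\label{sec:mse}

The remaining property is a deterministic consequence of the previous two.

\begin{proposition}\label{prop:mse}
Suppose that $H$ has full rank, that the conclusion of Proposition~\ref{prop:packing} holds, and that~\eqref{eq:coding} holds for $\bz$ uniform on $\rho\cB$. Then $G(L)\leq1/(2\pi e)+2\eta$.
\end{proposition}

We need one inequality, which holds for all lattices. The idea is to average the squared distance to the lattice over a small Gaussian perturbation. This preserves its mean and keeps it small near the origin. When the dual has no short vectors, it also makes the function nearly constant.

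\begin{lemma}\label{lem:smooth}
Let $K\subset\R^n$ be a lattice whose nonzero dual vectors all have length at least $\ell$, and let $U$ be uniform on $\cV(K)$. Let $r,h>0$, and put $\mu:=\Pr[\Vert U\Vert\leq r]$. Then
\[
 \bE\Vert U\Vert^2\leq r^2+nh+\rcov(K)^2\,\mu^{-1/2}\,e^{-2\pi^2h\ell^2}.
\]
\end{lemma}
\begin{proof}
Let $\bw$ have i.i.d.\ $\mathcal N(0,h)$ entries, and define the continuous $K$-periodic functions
\[
 f(\bx):=\min_{\mathbf v\in K}\Vert\bx-\mathbf v\Vert^2,\qquad g(\bx):=\bE f(\bx+\bw).
\]
Since $\bo\in K$,
\begin{equation}\label{eq:g}
 g(\bx)\leq\bE\Vert\bx+\bw\Vert^2=\Vert\bx\Vert^2+nh.
\end{equation}
For $\by\in K^*$, let $\hat f(\by):=\bE[f(U)e^{-2\pi i\by^TU}]$ be the Fourier coefficient of $f$. Those of $g$ are
\[
 \hat g(\by)=\hat f(\by)\,\bE e^{2\pi i\by^T\bw}=\hat f(\by)\,e^{-2\pi^2h\Vert\by\Vert^2}.
\]
In particular, $g(U)$ has mean $M:=\hat f(\bo)=\bE\Vert U\Vert^2$. Parseval's identity and the bound $0\leq f\leq\rcov(K)^2$ give
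\[
 \bE\big[(g(U)-M)^2\big]=\sum_{\by\in K^*\setminus\{\bo\}}|\hat f(\by)|^2e^{-4\pi^2h\Vert\by\Vert^2}\leq\rcov(K)^4\,e^{-4\pi^2h\ell^2}.
\]
We may assume that $M>r^2+nh$. By~\eqref{eq:g}, the left side is then at least $\mu(M-r^2-nh)^2$. Taking square roots gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mse}]
We apply Lemma~\ref{lem:smooth} with $K=L$, $r=\rho$ and $h=\eta q^2$. Three facts are needed.
\begin{itemize}
\item By~\eqref{eq:coding}, at least half of $\rho\cB$ lies in $\cV(L)$. This ball has volume $\theta^nq^n=\theta^n\vol(L)$, so $\mu\geq\theta^n/2$.
\item The lattice $pL^*$ is the other member of the pair $\Lambda,\Lambda'$, so its nonzero vectors are longer than $\theta(p/q)r_n$. Hence we may take $\ell=\theta r_n/q$.
\item Since $p\Z^n\subset L$, we have $\rcov(L)^2\leq np^2/4$.
\end{itemize}
Dividing the resulting bound by $nq^2$, we get
\[
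 G(L)\leq\frac{\theta^2r_n^2}{n}+\eta+p^2\,\theta^{-n/2}\exp\big(-2\pi^2\eta\,\theta^2r_n^2\big).
\]
By~\eqref{eq:stirling}, the first term is at most $1/(2\pi e)$. Since $\ln p=o(\eta n)$, the logarithm of the last term is
\[
 \Big(\frac12-\frac\pi e+o(1)\Big)\eta n.
\]
As $\pi>e$, that term is at most $e^{-\eta n/2}\leq\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace $\Lambda^*$ by $\Lambda'$, scaling the noise by $p$ as well. Put $\delta_n:=3\xi_n+2\sqrt{\xi_n}$. With probability at least $1-\delta_n$, the matrix $H$ has full rank, the conclusion of Proposition~\ref{prop:packing} holds, and~\eqref{eq:coding} holds both for the given noise and for noise uniform on $\rho\cB$. On this event $\rho=(1-\eta)\reff(L)$, so (a) follows from~\eqref{eq:coding}, (b) from Proposition~\ref{prop:packing}, and (c) from Proposition~\ref{prop:mse}.
\end{proof}

\section{Remarks}\label{sec:remarks}

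\subsection{Choice of Parameters}
The hypotheses of Theorem~\ref{thm:VK} force $\lambda>\max\{1/R,2/\gamma\}\geq3$. As $A$ and $B$ grow, the right side of~\eqref{eq:lambda} tends to $\max\{1/(2R),1/(2\gamma)\}$, which equals $1$ at $R=1/2$. This limit cannot be lowered. Both $\Lambda$ and $\Lambda'$ contain a vector of length $p$, so $\rpack(L)/\reff(L)\leq p/(2qr_n)$ when $H$ has full rank. For smaller $\lambda$, this ratio tends to $0$ for one of the two lattices.

The choice $\eta=1/\ln n$ was made for convenience. We used only that $\eta\to0$, and that $(\ln n)/n$, $1/q$ and the quantities $b$ in the appendix are $o(\eta)$. Theorem~\ref{thm:main} therefore also holds with $\eta=n^{-\omega}$ for any sufficiently small constant $\omega>0$.

\subsection{Some Future Directions}
Lemma~\ref{lem:smooth} does not refer to the ensemble, so it may help with other families of lattices whose coding property is known and whose duals can be shown to have no short vectors. It controls only the average squared distance to the lattice, and it does not give the covering goodness asked for in~\cite{VK}. Our argument also says nothing about belief propagation decoding.

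\section*{Appendix: Proof of Lemma~\ref{lem:first}}

Fix $\bz\in\rho\cB$ and let $\cP:=\Z^n\cap(\bz+\rho\cB)$. Points of $\cP$ have length at most $2\rho$, and $2\rho<p$ by~\eqref{eq:p}. Reducing such a point modulo $p$ therefore does not change its support.

In each of the two cases below, we bound the probability by a sum of terms $F(X)$ over the nonempty subsets $X$ of one side $W$ of the graph. We then show that
\begin{equation}\label{eq:F}
 F(X)\leq a^{|X|}+e^{-\eta n/2}\,b^{|W|-|X|},\qquad\text{with } a=o(1/n)\text{ and } b=o(\eta),
\end{equation}
where $a$ and $b$ do not depend on $X$ or $\bz$. This suffices, because $|W|\leq n$ and the binomial theorem give
\[
 \sum_{\emptyset\neq X\subset W}F(X)\leq(1+a)^n-1+e^{-\eta n/2}(1+b)^n\leq e^{na}-1+e^{n(b-\eta/2)}\to0.
\]

\subsection{Case 1: The Lattice $\Lambda$}
Here $q=p^\gamma$ and $W=V$. Let $\bx\in\cP$ have support $S\neq\emptyset$, and put $s=|S|$. Modulo $p$, the entries of $H\bx$ indexed by $N(S)$ are uniform. They are independent, since they involve different rows of $H$, and the other entries vanish. Hence $\Pr[\bx\in\Lambda]=p^{-|N(S)|}$. By Lemma~\ref{lem:count} and the union bound, we may take
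\[
 F(S)=w(s)\,p^{\gamma s-|N(S)|}.
\]
If $s\leq\epsilon n$, then (L1) gives $F(S)\leq a^s$ with $a=n^{1/2}p^{\gamma-A}$, which is $o(1/n)$ by~\eqref{eq:p}.

If $s>\epsilon n$, then Lemma~\ref{lem:exp}, multiplied by $m$, gives $|N(S)|-\gamma s\geq c\epsilon\gamma(n-s)$. So $F(S)\leq e^{-\eta n/2}b^{n-s}$ with $b=4p^{-c\epsilon\gamma}=o(\eta)$. This proves~\eqref{eq:F}.

\subsection{Case 2: The Lattice $\Lambda'$ and the Rank of $H$}
Here $q=p^R$ and $W=C$. We bound the probability that
\begin{equation}\label{eq:event}
 H^T\bu\equiv\bx\bmod p\quad\text{for some }\bu\in\Fp^m\setminus\{\bo\}\text{ and some }\bx\in\cP.
\end{equation}
This event occurs if $\cP$ contains a nonzero point of $\Lambda'$, since such a point is nonzero modulo $p$. It also occurs, with $\bx=\bo\in\cP$, if $H$ does not have full rank.

Let $\bu$ have support $T\neq\emptyset$, and put $t=|T|$ and $s=|N(T)|$. Lemma~\ref{lem:exp} gives $\gamma s\geq t\geq1$. Arguing as in Case~1 with columns in place of rows, $H^T\bu$ is uniform on the $p^s$ vectors with support contained in $N(T)$. By Lemma~\ref{lem:count}, at most $q^sw(s)$ of these are reductions of points of $\cP$. There are at most $p^t$ vectors $\bu$ with support $T$, so for the event~\eqref{eq:event} we may take
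\[
 F(T)=p^t\,q^sw(s)\,p^{-s}=w(s)\,p^{t-\gamma s}.
\]
If $t\leq\vartheta m$, then $s\geq Bt$ by (R1). Since $n^{1/2}p^{-\gamma}\leq1$ by~\eqref{eq:p}, we get $F(T)\leq p^t(n^{1/2}p^{-\gamma})^s\leq a^t$ with $a=n^{B/2}p^{1-\gamma B}=o(1/n)$.

If $t>\vartheta m$, then Lemma~\ref{lem:exp}, multiplied by $m$, gives $\gamma s-t\geq c\vartheta(m-t)$. Also $n-s\leq(m-t)/\gamma$, because $\gamma s\geq t$. So $F(T)\leq e^{-\eta n/2}b^{m-t}$ with $b=4^{1/\gamma}p^{-c\vartheta}=o(\eta)$. This proves~\eqref{eq:F}, and with it the lemma.\qed

\end{document}
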